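\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\pto}{\overset{\P}{\to}}
\newcommand{\op}{o_{\scriptscriptstyle\P}}
\newcommand{\Op}{O_{\scriptscriptstyle\P}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}

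\begin{document}

\title[The critical random intersection graph: a short proof]
{A short proof of the critical scaling limits of the random intersection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Federico determined the $\ell^2$ scaling limit of the component sizes of the random intersection graph $G(n,m,p)$ in its critical window when $m=n^\alpha$ with $\alpha\neq1$, jointly with the numbers of edges when $\alpha<1$. We give a short, self-contained proof of this theorem. We explore the underlying bipartite graph in continuous time, so that the fluctuations of the exploration come from a sum of independent exponential variables and Donsker's theorem applies. The Hoffman--Wielandt inequality then reduces convergence in $\ell^2$ to the question of whether two fixed times belong to the same excursion. The case $\alpha<1$, edges included, follows from a Chernoff bound on the degrees.
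\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

The random intersection graph (RIG) of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS} describes a population whose members are linked through the communities that they join at random.

\begin{defi}[Random bipartite graph and RIG]
Let $\cU$ be a set of $n$ \emph{individuals} and $\cW$ a set of $m$ \emph{communities}. In the random bipartite graph $K_p(n,m)$, each pair in $\cU\times\cW$ is an edge with probability $p$, independently. The graph $G(n,m,p)$ has vertex set $\cU$, and two individuals are adjacent in it when they have a common neighbour in $K_p(n,m)$.
\end{defi}

Thus the components of $G(n,m,p)$ are the non-empty intersections of $\cU$ with the components of $K_p(n,m)$.

\subsection{The critical window}

Behrisch \cite{Beh} located the phase transition of the RIG at $p_c:=1/\sqrt{nm}$. Near this point the graph is described by the limit that Aldous \cite{Ald} found for the Erd\H{o}s--R\'enyi random graph. Fix $\lambda\in\mathbb R$, let $W$ be a standard Brownian motion, and set
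\[
W^\lambda(t):=W(t)+2\lambda t-t^2/2,\qquad t\geq0.
\]
The \emph{excursion intervals} of $W^\lambda$ are the connected components of the open set
\[
\Big\{t>0: W^\lambda(t)>\min_{[0,t]}W^\lambda\Big\}.
\]
Let $\mathbf C^\lambda=(\mathbf C_i^\lambda)_{i\geq1}$ list their lengths in decreasing order. Write $\ell^2_\searrow$ for the set of non-increasing, non-negative sequences in $\ell^2$, with the $\ell^2$-distance. By \cite[Corollary 2]{Ald}, $\mathbf C^\lambda$ is the limit in distribution in $\ell^2_\searrow$ of the component sizes, divided by $n^{2/3}$, of the Erd\H{o}s--R\'enyi graph with edge probability $(1+2\lambda n^{-1/3})/n$. This fact explains the choice of $\mathbf C^\lambda$, but our proofs do not use it.

We give a new proof of the following result of Federico \cite[Theorem 1.5]{Fed}. Here $\cC_i$ is the $i$th largest component, with ties broken arbitrarily, and $\cE(\cC_i)$ is its edge set.

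\begin{thm}[Critical RIG]\label{thm:main}
Consider $G(n,m,p)$ with $m=n^\alpha$ and $n\to\infty$, and let $\lambda\in\mathbb R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha>1$ and $p=p_c(1+\lambda n^{-1/3})$, then, in $\ell^2_\searrow$,
\[
\big(n^{-2/3}|\cC_i|\big)_{i\geq1}\dto\big(\mathbf C_i^\lambda\big)_{i\geq1}.
\]
\item If $0<\alpha<1$ and $p=p_c(1+\lambda m^{-1/3})$, then, in $\ell^2_\searrow\times\ell^2$,
\[
\big(n^{-1/2-\alpha/6}|\cC_i|,\ n^{-1+\alpha/3}|\cE(\cC_i)|\big)_{i\geq1}
\dto\big(\mathbf C_i^\lambda,\ \mathbf C_i^\lambda/2\big)_{i\geq1}.
\]
\end{enumerate}
\end{thm}

The same argument gives the companion result \cite[Theorem 1.6]{Fed}.

\begin{thm}[Critical bipartite graph]\label{thm:bip}
Let $m=n^\alpha$ with $\alpha>1$, let $p=p_c(1+\lambda n^{-1/3})$, and let $\cC_i$ be the $i$th largest component of $K_p(n,m)$. Then, in $\ell^2_\searrow$,
\[
\big(n^{-1/6-\alpha/2}|\cC_i|\big)_{i\geq1}\dto\big(\mathbf C_i^\lambda\big)_{i\geq1}.
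\]
\end{thm}

\subsection*{Notation}
The number $n^\alpha$ is understood to be rounded to an integer, and finite sequences are padded with zeros. We use $|\cdot|$ for cardinality and for Lebesgue measure, $\|\cdot\|$ for the $\ell^2$-norm, and $\Exp(\theta)$ for the exponential law of rate $\theta$. The symbols $\op(1)$ and $\Op(1)$ denote sequences that tend to $0$ in probability and that are tight, respectively. An event holds with high probability (w.h.p.) if its probability tends to $1$.

\subsection{Comparison with other proofs}

The proof in \cite{Fed} applies the martingale functional central limit theorem to a walk that counts active vertices. This requires a fourth moment estimate, an a priori bound on the active set, and control of the conditional means and variances. The passage from the walk to component sizes is referred to \cite{Ald}, where it rests on a lemma about convergence of excursions and on a theory of size-biased point processes. Edges are counted by a further process.

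Two later works prove more in other directions. Wang \cite{Wang} obtains the limits of the components as measured metric spaces, in the product topology, using tilted Bienaym\'e trees. Clancy \cite{Cla} proves $\ell^2$ convergence of the component masses of rank-2 multiplicative graphs, which covers the vertex counts above. His proof uses the encoding of \cite{CKL}, results of Limic \cite{Lim}, and continuity properties of the $M_1$-topology.

The proof below needs no martingale central limit theorem, no bound on the active set, no theorem on convergence of excursions and no edge process. Its outside inputs are textbook results: the theorems of Donsker, Skorokhod and Cameron--Martin, the reflection principle, and the inequalities of Doob and Chernoff.

Several of its ideas are borrowed. Exploring from the smaller side is the strategy of \cite{Fed}. Explorations driven by exponential clocks or by queues appear in \cite{Sel,Lim,BDW}, and for graphs with two types of vertices in \cite{CKL,HaiWan}. Our queue is a variant of the queue with a finite pool of customers studied in \cite{BHL1,BHL2}, and we follow it through Lindley's recursion \cite{Lin}. Bounding the late components by a subcritical susceptibility is standard; see \cite{DHLS,Cla2}. Lemma~\ref{lem:HW} is a case of the Hoffman--Wielandt inequality \cite{HW}, and for nested partitions it is essentially \cite[Lemma 17]{Ald}. The main simplification is to apply this inequality to partitions that are not nested, in place of any analysis of individual excursions. We do not know of an earlier use of it for this purpose.

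\subsection{Outline of the proof}

In Section~\ref{sec:expl} we define the exploration and show that a component ends exactly when a certain walk reaches a new minimum. We then prove the inequality for families of intervals, and deduce the main theorems from three estimates. Two of these, the Brownian limit of the walk and a bound on the late components, are proved in Section~\ref{sec:walk}. The third says that the numbers of vertices and edges on the larger side of a component are nearly proportional to the number of vertices on its smaller side. It is proved in Section~\ref{sec:large}.

\section{The exploration and its walk}\label{sec:expl}

To treat both ranges of $\alpha$ together, we work with $K_p(N,M)$, whose sides we call $\cA$ and $\cB$, with $|\cA|=N$ and $|\cB|=M$. From now on we assume that
\begin{equation}\label{eq:regime}
N\to\infty,\qquad M/N\to\infty,\qquad p=\frac{1+\lambda N^{-1/3}}{\sqrt{NM}}.
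\end{equation}
In particular $Np\to0$ and $NMp^2\to1$. Let $a=(a_i)_{i\geq1}$ list in decreasing order the numbers $|\cC\cap\cA|$, as $\cC$ ranges over the components.

\subsection{The exploration process}

Put $\theta:=-\log(1-p)$. We construct $K_p(N,M)$ from independent $\Exp(\theta)$ variables $(\xi_{vw})_{v\in\cA,w\in\cB}$, by declaring $vw$ to be an edge when $\xi_{vw}\leq1$. Each $w\in\cB$ has a \emph{pointer} $r_w\in[0,1]$, initially at $0$. To \emph{scan} $w$ is to move $r_w$ towards $1$ at unit speed.

\begin{defi}[Exploration by scanning]\label{def:expl}
Fix an order on $\cA$ and let $v_1$ be its first vertex. Start with no vertex found and with an empty queue. Step $k$, for $k=1,\dots,N$, has two parts.
\begin{enumerate}[label=(\alph*)]
\item Declare $v_k$ found. Declare its unfound neighbours found, and append them to the queue. Let $B_k$ be the number of these neighbours.
\item If $k<N$, scan the vertices of the queue in turn, each from the current position of its pointer. A vertex leaves the queue when its pointer reaches $1$. Stop as soon as the pointer $r_w$ being moved meets $\xi_{vw}$ for some unfound $v\in\cA$, and set $v_{k+1}:=v$. If the queue becomes empty first, call $k$ a \emph{closing step}, and let $v_{k+1}$ be the first unfound vertex of $\cA$.
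\end{enumerate}
By convention, $0$ and $N$ are also closing steps.
\end{defi}

Write $Q(k):=B_1+\dots+B_k$. For $1\leq k<N$, let $\tau_k$ be the duration of the scan in step $k$, increased by an independent $\Exp(\theta(N-k))$ variable if $k$ is a closing step.

\begin{lem}[Properties of the exploration]\label{lem:expl}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The non-empty sets $\cC\cap\cA$ are the sets $\{v_{j+1},\dots,v_k\}$, where $j<k$ are consecutive closing steps.
\item Given the first $k-1$ steps, $B_k$ has law $\Bin(M-Q(k-1),p)$.
\item The variables $\eta_k:=\theta(N-k)\tau_k$, $1\leq k<N$, are independent with law $\Exp(1)$.
\item Given the first $k$ steps, the graph induced on the unfound vertices is distributed as $K_p(N-k,M-Q(k))$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k$ is not a closing step, then $v_{k+1}$ is adjacent to a vertex of the queue, which is adjacent to some $v_i$ found since the last closing step. If $k<N$ is a closing step, then all neighbours of $v_1,\dots,v_k$ have been found, and every found $w\in\cB$ has been scanned completely, so that $\xi_{vw}>1$ for all unfound $v\in\cA$. Hence no edge joins a found vertex to an unfound one. This proves (i).

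Call a pair $(v,w)$ \emph{fresh} if $v$ is unfound and $r_w$ has not met $\xi_{vw}$. All that the exploration has revealed about a fresh pair is that $\xi_{vw}>r_w$. By lack of memory, applied each time a pointer stops, the variables $\xi_{vw}-r_w$ of the fresh pairs are conditionally independent with law $\Exp(\theta)$. A pair of unfound vertices is fresh and has $r_w=0$, which gives (ii) and (iv). During the scan in step $k$ there are $N-k$ unfound vertices in $\cA$, so the scan is interrupted at the constant rate $\theta(N-k)$ for as long as it lasts. By lack of memory again, $\tau_k$ has law $\Exp(\theta(N-k))$ given everything that precedes this scan. This gives (iii).
\end{proof}

\subsection{The associated walk}

For $0\leq k<N$ define
\begin{equation}\label{eq:walk}
S(k):=\theta N\sum_{j=1}^k(B_j-\tau_j)=\theta NQ(k)-\sum_{j=1}^k\frac{N}{N-j}\,\eta_j.
\end{equation}
Let $Y_k$ be the sum of $1-r_w$ over the queue after step $k$, with $Y_0=0$. For $1\leq k<N$ we have $Y_k=\max\{Y_{k-1}+B_k-\tau_k,0\}$, and $k$ is a closing step exactly when $Y_{k-1}+B_k-\tau_k<0$. By induction $\theta NY_k=S(k)-\min_{j\leq k}S(j)$. Therefore, for $1\leq k<N$,
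\begin{equation}\label{eq:closing}
k\text{ is a closing step}\iff S(k)<\min_{j<k}S(j).
\end{equation}
We rescale the walk and the components by setting
\begin{align*}
\overline S_N(t)&:=N^{-1/3}S\big(\min\{\lfloor tN^{2/3}\rfloor,N-1\}\big),\\
\cI_N&:=\big\{[jN^{-2/3},kN^{-2/3}): j<k\text{ consecutive closing steps}\big\}.
\end{align*}
By Lemma~\ref{lem:expl}(i), the ordered lengths of the intervals in $\cI_N$ form the sequence $N^{-2/3}a$. By \eqref{eq:closing}, the family $\cI_N$ is a function of $\overline S_N$.

\subsection{Families of intervals}

For a countable family $\cI$ of disjoint intervals in $[0,\infty)$, let
\[
\Gamma(\cI):=\bigcup_{I\in\cI}I\times I
\]
be the set of pairs of times that lie in a common interval. Its area is $\sum_{I\in\cI}|I|^2$. The lengths of the intervals are the non-zero eigenvalues of the integral operator with kernel $\ind_{\Gamma(\cI)}$, which suggests the next lemma. We give the usual proof by substochastic matrices, which needs no operators.

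\begin{lem}[Hoffman--Wielandt inequality for intervals]\label{lem:HW}
Let $\cI$ and $\cJ$ be two such families, whose ordered lengths are $x,y\in\ell^2_\searrow$. Then
\[
\|x-y\|^2\leq|\Gamma(\cI)\,\triangle\,\Gamma(\cJ)|.
\]
\end{lem}

\begin{proof}
Number the intervals so that $|I_i|=x_i$ and $|J_j|=y_j$, adding empty intervals if necessary. The right-hand side equals $\|x\|^2+\|y\|^2-2\sum_{i,j}|I_i\cap J_j|^2$, so it suffices to prove that
\begin{equation}\label{eq:HW}
\sum_{i,j}|I_i\cap J_j|^2\leq\sum_ix_iy_i.
\end{equation}
Put $P_{ij}:=|I_i\cap J_j|^2/(x_iy_j)$, with $0/0:=0$. Since $P_{ij}\leq|I_i\cap J_j|/x_i$, each row of $P$ has sum at most $1$, and likewise each column. Hence, for $s,t>0$,
\[
\sum_{i,j}P_{ij}\ind_{\{x_i>s,\,y_j>t\}}
\leq\min\big\{|\{i:x_i>s\}|,\ |\{j:y_j>t\}|\big\}
=\sum_i\ind_{\{x_i>s,\,y_i>t\}},
\]
where the equality holds because $x$ and $y$ are non-increasing. Integrating over $s$ and $t$ gives \eqref{eq:HW}.
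\end{proof}

\subsection{Proof of the main theorems, subject to three estimates}

The following statements are proved in Sections~\ref{sec:walk} and~\ref{sec:large}.

\begin{prop}[Brownian limit of the walk]\label{prop:BM}
We have $\overline S_N\dto W^\lambda$ in the Skorokhod $J_1$-topology on $D[0,\infty)$.
\end{prop}

\begin{lem}[Late components]\label{lem:late}
Let $Z_N(T)$ be the sum of $|I|^2$ over the intervals $I\in\cI_N$ contained in $[T,\infty)$. If $T>4|\lambda|$, then $\E[Z_N(T)]\leq N^{-1/3}+2/T$.
\end{lem}

For a component $\cC$, let $e(\cC)$ be the number of unordered pairs of distinct vertices in $\cC\cap\cB$ that have a common neighbour.

\begin{lem}[The larger side]\label{lem:large}
Put $b:=Mp$, and assume that $b/\log N\to\infty$. Then, uniformly over all components $\cC$ that meet $\cA$,
\[
|\cC\cap\cB|=(1+\op(1))\,b\,|\cC\cap\cA|,\qquad
e(\cC)=(1+\op(1))\,\frac{b^2}{2}\,|\cC\cap\cA|.
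\]
\end{lem}

We first find the limit on the smaller side.

\begin{thm}[Scaling limit on the smaller side]\label{thm:small}
Under \eqref{eq:regime}, $N^{-2/3}a\dto\mathbf C^\lambda$ in $\ell^2_\searrow$.
\end{thm}

\begin{proof}[Proof subject to Proposition~\ref{prop:BM} and Lemma~\ref{lem:late}]
By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, we may assume that the convergence in Proposition~\ref{prop:BM} is almost sure. It is then locally uniform, because $W^\lambda$ is continuous. Let $\Gamma_N:=\Gamma(\cI_N)$, and let $\Gamma$ be the corresponding set for the excursion intervals of $W^\lambda$. By Lemma~\ref{lem:HW}, it is enough to show that $|\Gamma|<\infty$ almost surely and that
\begin{equation}\label{eq:goal}
|\Gamma_N\,\triangle\,\Gamma|\pto0.
\end{equation}

\emph{Bounded times.} Fix $0<s<t$ and put $D(f):=\inf_{[s,t]}f-\inf_{[0,s]}f$. By \eqref{eq:closing} and the definition of an excursion interval, as soon as $N^{1/3}>t$,
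\[
(s,t)\in\Gamma_N\iff D(\overline S_N)\geq0,\qquad\qquad
(s,t)\in\Gamma\iff D(W^\lambda)>0.
\]
The variable $D(W)$ is the sum of $\min_{[s,t]}W-W(s)$ and $W(s)-\min_{[0,s]}W$. These are independent, and the first has no atoms, since it is distributed as $-|W(t-s)|$ by the reflection principle. Thus $D(W)\neq0$ almost surely. By the Cameron--Martin theorem, the law of $W^\lambda$ on $[0,t]$ is absolutely continuous with respect to that of $W$, so $D(W^\lambda)\neq0$ almost surely too. Since $D(\overline S_N)\to D(W^\lambda)$, we conclude that
\begin{equation}\label{eq:pointwise}
\ind_{\Gamma_N}(s,t)\to\ind_\Gamma(s,t)\qquad\text{almost surely.}
\end{equation}
By symmetry and Fubini's theorem, almost surely $\ind_{\Gamma_N}\to\ind_\Gamma$ almost everywhere on $[0,\infty)^2$. By bounded convergence, for every $L>0$,
\begin{equation}\label{eq:local}
\big|(\Gamma_N\,\triangle\,\Gamma)\cap[0,L]^2\big|\to0\qquad\text{almost surely.}
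\end{equation}

\emph{Large times.} Let $\varepsilon>0$ and $L>T>4|\lambda|$. If $(T,L)\notin\Gamma_N$, then every interval of $\cI_N$ that extends beyond $L$ starts after $T$, and so $|\Gamma_N\setminus[0,L]^2|\leq Z_N(T)$. By \eqref{eq:pointwise}, Lemma~\ref{lem:late} and Markov's inequality,
\[
\limsup_{N\to\infty}\P\big(|\Gamma_N\setminus[0,L]^2|>\varepsilon\big)
\leq\P\big((T,L)\in\Gamma\big)+\frac{2}{\varepsilon T}.
\]
For fixed $T$, the first term on the right tends to $0$ as $L\to\infty$, because $W^\lambda(t)\to-\infty$ almost surely. As $T$ is arbitrary,
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{N\to\infty}\P\big(|\Gamma_N\setminus[0,L]^2|>\varepsilon\big)=0.
\end{equation}
Fatou's lemma gives $|\Gamma\setminus[0,L]^2|\leq\liminf_N|\Gamma_N\setminus[0,L]^2|$ almost surely, so \eqref{eq:tail} also holds with $\Gamma$ in place of $\Gamma_N$. In particular $|\Gamma|<\infty$ almost surely. These two tail bounds and \eqref{eq:local} give \eqref{eq:goal}.
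\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} subject to the three estimates]
For (i), take $\cA=\cU$ and $\cB=\cW$. Then $|\cC_i|=a_i$, and the claim is Theorem~\ref{thm:small}.

For (ii), take $\cA=\cW$ and $\cB=\cU$, so that $N=m$ and $M=n$. Then \eqref{eq:regime} holds and $b\sim n^{(1-\alpha)/2}$, so Lemma~\ref{lem:large} applies. Also
\begin{equation}\label{eq:scales}
bN^{2/3}\sim n^{1/2+\alpha/6},\qquad b^2N^{2/3}\sim n^{1-\alpha/3}.
\end{equation}
Suppose that $r$ components of the bipartite graph meet $\cA$. By Lemma~\ref{lem:large}, w.h.p.\ each such component $\cC$ contains at least two individuals. It gives a component of $G(n,m,p)$ with $|\cC\cap\cB|$ vertices and $e(\cC)$ edges. All other components of $G(n,m,p)$ are single individuals, so they have rank greater than $r$. A uniform multiplicative error is preserved by sorting. Hence, uniformly in $i\leq r$,
\[
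|\cC_i|=(1+\op(1))\,ba_i,\qquad
|\cE(\cC_i)|=(1+\op(1))\,\frac b2\,|\cC_i|=(1+\op(1))\,\frac{b^2}{2}\,a_i.
\]
For $i>r$ we have $a_i=|\cE(\cC_i)|=0$, while $\sum_{i>r}|\cC_i|^2\leq n=o(n^{1+\alpha/3})$. Finally, $\|N^{-2/3}a\|=\Op(1)$ by Theorem~\ref{thm:small}. In view of \eqref{eq:scales}, the pair of sequences in (ii) is therefore at distance $\op(1)$ from $(N^{-2/3}a,N^{-2/3}a/2)$ in $\ell^2\times\ell^2$. Theorem~\ref{thm:small} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip} subject to the three estimates]
Take $N=n$ and $M=m$, so that $b\sim n^{(\alpha-1)/2}$ and $bN^{2/3}\sim n^{1/6+\alpha/2}$. By Lemma~\ref{lem:large}, the components that meet $\cA$ satisfy $|\cC|=(1+\op(1))\,b\,|\cC\cap\cA|$ uniformly. The others are single vertices, whose squared sizes add up to at most $m=o(n^{1/3+\alpha})$. As above, the rescaled sequence of sizes is at distance $\op(1)$ from $N^{-2/3}a$, and Theorem~\ref{thm:small} applies.
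\end{proof}

\section{Estimates on the exploration}\label{sec:walk}

\subsection{The Brownian limit}

\begin{proof}[Proof of Proposition~\ref{prop:BM}]
Fix $T>0$, put $K:=\lfloor TN^{2/3}\rfloor$, and take $N$ so large that $K\leq N/2$. All error terms below are uniform in $k\leq K$. By \eqref{eq:walk},
\begin{equation}\label{eq:split}
S(k)=\sum_{j=1}^k(1-\eta_j)+\big(\theta NQ(k)-k\big)-\sum_{j=1}^k\frac{j\,\eta_j}{N-j}.
\end{equation}
The variables $1-\eta_j$ are independent and identically distributed, with mean $0$ and variance $1$. By Donsker's theorem \cite[Theorem 14.1]{Bil}, the first sum, evaluated at $k=\lfloor tN^{2/3}\rfloor$ and divided by $N^{1/3}$, converges in distribution to $W$ as a process on $[0,T]$. It remains to show that the other two terms give the drift.

The last sum in \eqref{eq:split} has independent terms. Its mean is $k^2/(2N)+O(1)$, and its variance is at most $4K^3/N^2=O(1)$. By Doob's maximal inequality,
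\begin{equation}\label{eq:parabola}
\sum_{j=1}^k\frac{j\,\eta_j}{N-j}=\frac{k^2}{2N}+\Op(1).
\end{equation}

For the middle term, Lemma~\ref{lem:expl}(ii) shows that $\E[Q(k)]\leq kMp$ and that
\[
X(k):=Q(k)-kMp+p\sum_{j=1}^kQ(j-1)
\]
is a martingale with $X(0)=0$ and $\E[X(K)^2]\leq KMp$. By Doob's inequality, and since $\theta\sim p$, $NMp^2\to1$ and $Np\to0$,
\begin{align*}
\theta N\,\E\Big[\max_{k\leq K}|Q(k)-kMp|\Big]
&\leq\theta N\big(2\sqrt{KMp}+K^2Mp^2\big)\\
&=O\big(N^{1/3}(\sqrt{Np}+Np)\big)=o(N^{1/3}).
\end{align*}
Moreover, $\theta NMp=(1+O(p))(1+\lambda N^{-1/3})^2=1+2\lambda N^{-1/3}+O(N^{-2/3})$. Hence
\begin{equation}\label{eq:linear}
\theta NQ(k)-k=2\lambda kN^{-1/3}+N^{1/3}\op(1).
\end{equation}
Substituting \eqref{eq:parabola} and \eqref{eq:linear} into \eqref{eq:split} gives $\overline S_N\dto W^\lambda$ on $[0,T]$, and $T$ is arbitrary.
\end{proof}

\subsection{The late components}

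\begin{proof}[Proof of Lemma~\ref{lem:late}]
We may assume that $T<N^{1/3}$, since otherwise $Z_N(T)=0$. Let $\sigma$ be the first closing step with $\sigma\geq TN^{2/3}$, and condition on the first $\sigma$ steps. By Lemma~\ref{lem:expl}(iv), the unfound vertices induce a copy of $K_p(N',M')$ with $N'\leq N-TN^{2/3}$ and $M'\leq M$. Now $N^{4/3}Z_N(T)$ is the number of ordered pairs of vertices of $\cA$, not necessarily distinct, that are joined by a path in this graph. The expected number of paths with $2h$ edges that start in $\cA$ is at most $N'(N'M'p^2)^h$, and
\[
N'M'p^2\leq(1-TN^{-1/3})(1+\lambda N^{-1/3})^2\leq e^{-x},\qquad x:=TN^{-1/3}/2,
\]
because $T>4|\lambda|$. Summing over $h\geq0$, we obtain
\[
N^{4/3}\,\E[Z_N(T)]\leq\frac{N}{1-e^{-x}}\leq N\Big(1+\frac1x\Big)=N+\frac{2N^{4/3}}{T}.\qedhere
\]
\end{proof}

\section{Vertices and edges on the larger side}\label{sec:large}

Every vertex of $\cA$ has about $b$ neighbours, and almost all of them are leaves. This is enough to count vertices and edges in all components at once.

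\begin{proof}[Proof of Lemma~\ref{lem:large}]
For $v\in\cA$, let $d(v)$ be the degree of $v$, and let $d'(v)$ be the number of neighbours of $v$ that have no other neighbour. Their laws are $\Bin(M,p)$ and $\Bin(M,p(1-p)^{N-1})$. Since $Np\to0$, both have mean $(1+o(1))b$. Chernoff's inequality \cite[Corollary 2.3]{JLR} states that a binomial variable $X$ with mean $\mu$ satisfies
\[
\P(|X-\mu|\geq\delta\mu)\leq2e^{-\delta^2\mu/3},\qquad0<\delta\leq1.
\]
As $b/\log N\to\infty$, a union bound over $v\in\cA$ shows that, uniformly in $v$,
\begin{equation}\label{eq:degrees}
d(v)=(1+\op(1))\,b,\qquad d'(v)=(1+\op(1))\,b.
\end{equation}
Let $\cC$ be a component that meets $\cA$. Each vertex of $\cC\cap\cB$, and each pair counted by $e(\cC)$, lies in the neighbourhood of some $v\in\cC\cap\cA$. On the other hand, the sets of leaves attached to different vertices $v$ are disjoint. Therefore, with all sums taken over $v\in\cC\cap\cA$,
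\[
\sum_vd'(v)\leq|\cC\cap\cB|\leq\sum_vd(v),\qquad
\sum_v\binom{d'(v)}2\leq e(\cC)\leq\sum_v\binom{d(v)}2.
\]
Since $b\to\infty$, the lemma follows from \eqref{eq:degrees}.
\end{proof}

\end{document}
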